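\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbT}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\ii}{\mathrm i}
\newcommand{\HS}{{\rm HS}}
\newcommand{\nm}[1]{\|#1\|_{\beta,\gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}

\title{Minimax Spectral Density Estimation for Function-Valued\\ Spatial Processes under Regular and Irregular Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine minimax rates for estimating the spectral density of a stationary Hilbert-space-valued process on $\R^d$ observed at finitely many sites. The covariance has decay index $\beta>0$ and smoothness index $\gamma>0$. On a grid of $n^d$ sites with spacing $\delta$, the rate is $(n\delta)^{-d\beta/(2\beta+d)}+\delta^\gamma$ under both fine and coarse sampling. This solves a problem of Kartsioukas, Stoev and Hsing. Irregular designs can do much better. For jittered grids and uniformly scattered sites we find the exact order of the risk given the design, with no logarithmic gap. The term $\delta^\gamma$ drops to $\delta^{\gamma\vee d}+(\delta/n)^\gamma$ when the jitter exceeds a quarter of the spacing, and to $(\delta/n)^\gamma$ when it exceeds one half. The last term disappears if the sites are confined to a very fine lattice, so for small $\gamma$ no continuous function of the sites describes the risk. For Gaussian processes with $\gamma>d$, we characterize the minimax risk of every finite design up to constants.
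\end{abstract}

\section{Introduction}

Sampling limits the estimation of a spectral density in two ways. The observed region is bounded, which restricts the resolution in frequency. The sites are discrete, which lets high frequencies pass for low ones. Minimax theory for the first effect goes back to \citet{Sam}. The second effect, aliasing, has been studied since \citet{SS}, mostly in terms of identifiability and the behavior of particular estimators.

For functional time series, spectral density estimators were developed by \citet{PT} and \citet{ZP}. \citet{KSH}, henceforth KSH, treated Hilbert-space-valued processes on $\R^d$ observed at irregular sites. Suppose that the covariance has an integrable moment of order $\beta$ and is $L^1$-H\"older of order $\gamma\le1$. Suppose also that the sites fill a regularly growing convex region of volume $V$ with mesh $\delta$. Their Theorems 4.3 and 5.3 bound the root mean squared error of a lag-window estimator by
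\begin{equation}\label{e:ksh}
\mathcal O\big(V^{-b}+\delta^\gamma\big),\qquad b:=\frac{\beta}{2\beta+d}.
\end{equation}
Their Theorem 6.2 gives the lower bound $V^{-b}$ for regular grids. The two agree only under fine sampling, where $\delta^\gamma=\mathcal O(V^{-b})$. In Remark 6.2, KSH ask for a class of covariances on which the bounds agree under coarse sampling as well. They give no lower bound for irregular designs.

This paper solves that problem for all $\gamma>0$ and shows that \eqref{e:ksh} is often not the right rate for irregular designs. Take $n^d$ sites with spacing $\delta$, so that $V=(n\delta)^d$, and move every coordinate by an independent uniform amount of size at most $\eta\delta$. When $n\delta\to\infty$ and $\delta$ decays at least like a power of $1/n$, the minimax risk has the following order.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
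Design & Minimax risk\\
\hline
grid, or $\eta<1/4$ & $V^{-b}+\delta^\gamma$\\
$1/4<\eta<1/2$ & $V^{-b}+\delta^{\gamma\vee d}+(\delta/n)^\gamma$\\
$\eta>1/2$, or independent uniform sites & $V^{-b}+(\delta/n)^\gamma$\\
$\eta>1/2$, with jitter on a very fine lattice & $V^{-b}$\\
\hline
\end{tabular}
\end{center}
As in KSH, the design is held fixed when the risk is computed. The least favorable covariance may therefore depend on the realized sites.

Section \ref{s:model} defines the covariance classes and the risk. Section \ref{s:upper} gives an upper bound for every finite design and every $\gamma>0$, with no condition on the shape of the region. Section \ref{s:lower} gives three lower bounds and settles the gridded case. Section \ref{s:random} establishes the table. Section \ref{s:every} characterizes the risk of an arbitrary design when $\gamma>d$. Section \ref{s:related} compares the results with earlier work and states what remains open. Each theorem is followed by an outline of its proof, and the Supplement contains the complete arguments.

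\section{Covariance classes and sampling designs}\label{s:model}

We write $|x|$ for the Euclidean norm, $B(x,r)$ for the closed ball, $|A|$ for Lebesgue measure, and $Q_k=k+[0,1)^d$ for $k\in\Z^d$. The Fourier transform is $\F g(\omega)=\int e^{\ii x^\top\omega}g(x)dx$, and similarly for measures. The trace, Hilbert--Schmidt and Frobenius norms are $\|\cdot\|_{\tr}$, $\|\cdot\|_\HS$ and $\|\cdot\|_{\rm F}$.

\subsection{The process}

Let $\bbH$ be a separable complex Hilbert space with a fixed orthonormal basis $\{e_i\}$. Let $\{X(t),\,t\in\R^d\}$ be a centered, second-order stationary process in $\bbH$ with real coordinates. We assume that its covariance $C(h)=\E[X(t+h)\otimes X(t)]$ is continuous and integrable in trace norm. The spectral density $f=(2\pi)^{-d}\F C$ then takes values in the positive operators, and Bochner's theorem (KSH, Theorem 2.1) gives
\begin{equation}\label{e:bochner}
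C(h)=\int e^{-\ii h^\top\omega}f(\omega)d\omega,\qquad \int\|f(\omega)\|_{\tr}d\omega=\tr C(0).
\end{equation}

Fix $\beta,\gamma>0$. Put $m=0$ if $\gamma\le1$ and $m=\lfloor\gamma\rfloor$ otherwise. For a continuous function $g$ from $\R^d$ to a Banach space, define
\[
\osc(g;x,r)=\inf_{P}\sup_{y\in B(x,r)}\|g(y)-P(y)\|,\qquad \tau(g;r)=\int\osc(g;x,r)dx,
\]
where $P$ ranges over polynomials of degree at most $m$ with coefficients in that space. Set
\[
\nm g=\int(1+|x|^\beta)\|g(x)\|dx+\sup_{0<r\le1}r^{-\gamma}\tau(g;r).
\]
For covariances the underlying norm is the trace norm.

\medskip\noindent\textbf{Assumption C.} $\nm C\le L$.

\medskip
For $\gamma\le1$, $\osc(C;x,r)$ is within a factor of two of $\sup_{y\in B(x,r)}\|C(y)-C(x)\|_{\tr}$. Assumption C then describes the class $\mathcal P_C(\beta,L)$ of KSH together with a common bound on the H\"older constant in their Assumption C(b). For $\gamma>1$ it is the corresponding condition of higher order.

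The fourth-order cumulant of KSH is defined by
\begin{multline}\label{e:cum}
\E\big\langle X(t)\otimes X(s)-C(t-s),\,X(t')\otimes X(s')-C(t'-s')\big\rangle_\HS\\
=\tr C(t-t')\,\tr C(s-s')+\langle C(t-s'),C(t'-s)\rangle_\HS+{\rm cum}(t,s,t',s').
\end{multline}

\noindent\textbf{Assumption V.} $\E\|X(t)\|^4<\infty$ for all $t$, and for all $t',s'$,
\[
\sum_{k,l\in\Z^d}\ \sup_{t\in Q_k,\,s\in Q_l}|{\rm cum}(t,s,t',s')|\le L_4 .
\]

Gaussian processes satisfy this with $L_4=0$. Assumption V of KSH implies it for some finite $L_4$, as one sees by cutting the $Q_k$ into small cubes. Throughout, $\mathcal X$ is a family of processes satisfying Assumptions C and V that contains every Gaussian process satisfying Assumption C.

\subsection{The design and the risk}

A \emph{design} is a finite set $\bbT\subset\R^d$ of at least two sites, and its \emph{lags} are the differences $t-s$ with $t,s\in\bbT$. Let $T$ be the convex hull of $\bbT$, and let $w$ be the largest radius of a ball contained in $T$. The mesh, the separation and the number of close pairs are
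\[
\delta_\bbT=\max_{x\in T}\min_{t\in\bbT}|x-t|,\qquad q=\min_{t\ne s}|t-s|,\qquad M=\#\{(t,s)\in\bbT^2:|t-s|\le1\}.
\]
Fix a frequency $\theta\in\R^d$. The minimax risk is
\[
R(\bbT)=\inf_{\hat f}\sup_{X\in\mathcal X}\Big(\E\|\hat f-f(\theta)\|_\HS^2\Big)^{1/2},
\]
where $\hat f$ ranges over all estimators based on $\{X(t),\,t\in\bbT\}$.

The constants in $\lesssim$, $\gtrsim$ and $\asymp$ may depend on $d,\beta,\gamma,L,L_4,\theta$ and on the parameters $\eta,\alpha,\kappa$ introduced below. They depend neither on $\bbH$ nor on the particular sites.

\section{Estimation based on an arbitrary design}\label{s:upper}

Fix a set $Z\subset B(0,1)$ on which interpolation by polynomials of degree at most $m$ is uniquely solvable. By continuity, there is $\lambda\ge1$ such that the interpolation matrix keeps a uniformly bounded inverse when each point of $Z$ is moved by at most $1/\lambda$.

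Suppose that $B(x,\lambda\delta_\bbT)\subset T$. For each $z\in Z$ take the site nearest to $x+\lambda\delta_\bbT z$, breaking ties by a fixed ordering. Interpolating at these sites and evaluating at $x$ gives measurable weights $u_t(x)$, which vanish unless $|t-x|\le2\lambda\delta_\bbT$ and satisfy
\begin{equation}\label{e:repro}
\sum_t|u_t(x)|\lesssim1,\qquad \sum_tu_t(x)P(t)=P(x)\quad\text{if }\deg P\le m .
\end{equation}
Put $\widetilde X(x)=\sum_tu_t(x)X(t)$.

\medskip\noindent\textbf{The estimator.} If $w<1$ or $4\lambda\delta_\bbT>1$, let $\hat f=0$. Otherwise choose a ball $B(x_0,w)\subset T$, put $T'=(x_0+T)/2$ and $\Delta=\min\{w/4,\,|T|^{1/(2\beta+d)}\}$, and let
\begin{equation}\label{e:est}
\hat f=\frac1{(2\pi)^d|T'|}\int_{T'}\int_{|h|\le\Delta}e^{\ii h^\top\theta}\,\widetilde X(x+h)\otimes\widetilde X(x)\,dh\,dx .
\end{equation}
This is well defined because $T'+B(0,w/2)\subset T$ by convexity.

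\begin{thm}\label{t:upper}
For every design, this estimator satisfies
\[
\sup_{X\in\mathcal X}\Big(\E\|\hat f-f(\theta)\|^2_\HS\Big)^{1/2}\lesssim 1\wedge\big(|T|^{-b}+w^{-\beta}+\delta_\bbT^\gamma\big).
\]
\end{thm}

\begin{proof}[Proof (Outline)]
By \eqref{e:repro}, the covariance of $\widetilde X$ differs from $C$ by a local oscillation at the scale of the mesh. This gives a bias of order $\delta_\bbT^\gamma+\Delta^{-\beta}$. The variance is of order $\Delta^d/|T|$. See Section \ref{p:upper}.
\end{proof}

For $\gamma\le1$ and regularly growing regions, this is a uniform version of \eqref{e:ksh}. The additions are the range $\gamma>1$ and the term $w^{-\beta}$, which accounts for thin regions.

\section{Minimax rates}\label{s:lower}

Call a design \emph{generic} if $\sum_tk_t\,t\ne0$ for every nonzero $k\in\{0,\pm1,\pm2\}^\bbT$ with $\sum_tk_t=0$. For a given number of sites, the generic designs form a dense open set whose complement has Lebesgue measure zero.

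\begin{thm}\label{t:lower}
The following bounds hold, already for scalar Gaussian processes.
\begin{itemize}
\item[(a)] For every design, $R(\bbT)\gtrsim1\wedge\big(|T|^{-b}+w^{-\beta}+q^{\gamma\vee d}\big)$.
\item[(b)] Let $0\le\eta<1/4$ and $0<\delta\le1$. If the first coordinate of every site is within $\eta\delta$ of $\delta\Z$, then $R(\bbT)\gtrsim\delta^\gamma$.
\item[(c)] If $\gamma<d$ and $\bbT$ is generic, then $R(\bbT)\gtrsim M^{-\gamma/d}$.
\end{itemize}
\end{thm}

\begin{proof}[Proof (Outline)]
The term $|T|^{-b}$ comes from a narrow spectral peak. For each of the other terms we construct two covariances that agree at every lag. In (c), one of them is a smooth function of height about $M^{-\gamma/d}$ plus a spike at the origin. The other consists of spikes only, and reproduces the first at the lags. A Riesz product makes it positive definite by adding spikes at sums of lags, and the height is chosen so that Assumption C survives this addition. See Section \ref{p:lower}.
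\end{proof}

Combining Theorems \ref{t:upper} and \ref{t:lower} gives the following result.

\begin{cor}\label{c:grid}
The relation
\[
R(\bbT)\asymp1\wedge\big(|T|^{-b}+w^{-\beta}+\delta_\bbT^\gamma\big)
\]
holds for every grid $\prod_{i=1}^d\{\delta,2\delta,\dots,n_i\delta\}$ with $\delta\le1$ and $n_i\ge2$. In particular, if $n_i=n$ for all $i$ and $n\delta\ge1$, then
\[
R(\bbT)\asymp(n\delta)^{-d\beta/(2\beta+d)}+\delta^\gamma .
\]
If $\gamma\ge d$, the first relation also holds for every design with $q\ge c\,\delta_\bbT$, with constants depending on $c>0$.
\end{cor}

\begin{remark}\label{r:nosmooth}
\begin{itemize}
\item[1.] For $\gamma\le1$, Corollary \ref{c:grid} solves the problem in Remark 6.2 of KSH.
\item[2.] Remark 5.1 of KSH asks whether some estimator has a uniform rate on $\mathcal P_C(\beta,L)$, where only $\int(1+|x|^\beta)\|C(x)\|_{\tr}dx$ is bounded. The answer is no: on that class the minimax risk exceeds a positive constant that does not depend on the design. This is shown in the proof of Theorem \ref{t:lower}(a).
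\end{itemize}
\end{remark}

\section{Data observed at jittered or random sites}\label{s:random}

Let $n\to\infty$, and let $\delta=\delta_n$ satisfy
\begin{equation}\label{e:regime}
n\delta\to\infty,\qquad\delta\le n^{-\alpha}\quad\text{for some fixed }\alpha>0 .
\end{equation}
This includes all the regimes $\delta=n^{-\alpha}$, $0<\alpha<1$, of Remark 5.2 in KSH. Put $N=n^d$ and $V=(n\delta)^d$. We consider three sampling schemes, all independent of $X$.
\begin{itemize}
\item[(J)] The sites are $\delta(k+U_k)$, $k\in\{1,\dots,n\}^d$, with $U_k$ independent and uniform on $[-\eta,\eta]^d$.
\item[(J$^*$)] The same, with $U_k$ uniform on $[-\eta,\eta]^d\cap n^{-\kappa}\Z^d$ for a fixed integer $\kappa\ge2d/(\gamma\wedge1)$.
\item[(U)] The $N$ sites are independent and uniform on a cube of volume $V$.
\end{itemize}

\begin{thm}\label{t:random}
Let $\beta,\gamma>0$ and assume \eqref{e:regime}. On an event whose probability tends to one, the realized design satisfies $R(\bbT)\asymp V^{-b}+r_n$, where $r_n$ is as follows:
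\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccc}
\hline
 & $0\le\eta<1/4$ & $1/4<\eta<1/2$ & $\eta>1/2$\\
\hline
{\rm(J)} & $\delta^\gamma$ & $\delta^{\gamma\vee d}+(\delta/n)^\gamma$ & $(\delta/n)^\gamma$\\
{\rm(J$^*$)} & $\delta^\gamma$ & $\delta^{\gamma\vee d}$ & $0$\\
\hline
\end{tabular}
\end{center}
Under {\rm(U)}, $r_n=(\delta/n)^\gamma=(V/N^2)^{\gamma/d}$.
\end{thm}

\begin{proof}[Proof (Outline)]
The lower bounds follow from Theorem \ref{t:lower}. For the upper bounds we use the lags as quadrature nodes for $\F C(\theta)$. We keep at most one lag in each cell of side about $\delta/n$, and weight it by the inverse intensity of the retained lags. Assumption C controls the part of $C$ that varies on scales finer than a cell. By \eqref{e:bochner}, the remaining part is a mixture of exponentials with bounded total mass, so it is enough to control the Fourier transform of the quadrature error. We do this by applying a martingale inequality twice. See Section \ref{p:random}.
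\end{proof}

\begin{remark}
\begin{itemize}
\item[1.] The gain over \eqref{e:ksh} can be large. For $d=2$, $\beta=\gamma=1$ and $\delta=n^{-1/10}$, the risk is of order $n^{-1/10}$ on the grid and $n^{-9/20}$ under (J) with $\eta=1$.
\item[2.] For $\eta<1/2$, the mesh and the separation are both of order $\delta$. Theorems \ref{t:upper} and \ref{t:lower}(a) place the risk of any such design in a cube between $V^{-b}+\delta^{\gamma\vee d}$ and $V^{-b}+\delta^\gamma$. Theorem \ref{t:random} shows that both ends are attained. It also shows that, for $\gamma<d$, the constant $1/4$ in Theorem \ref{t:lower}(b) cannot be increased.
\end{itemize}
\end{remark}

One might hope for a geometric formula that gives the risk of every design. For small $\gamma$, the difference between (J) and (J$^*$) rules out any continuous one.

\begin{cor}\label{c:disc}
Let $\gamma<db$. There is no function $\Phi$, continuous on the designs of each fixed cardinality, such that $R(\bbT)\asymp\Phi(\bbT)$ for all designs.
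\end{cor}

\begin{proof}
Take $\delta=n^{-\alpha}$ with $(1+\alpha)\gamma<(1-\alpha)db$. Scheme (J$^*$) with $\eta=1$ yields designs with risk of order $V^{-b}=n^{-(1-\alpha)db}$. Arbitrarily close to each of them are generic designs with $M\lesssim N\delta^{-d}$. By Theorem \ref{t:lower}(c), these have risk $\gtrsim n^{-(1+\alpha)\gamma}$. The ratio of the two risks is unbounded in $n$, whereas continuity of $\Phi$ would keep it bounded.
\end{proof}

\section{The risk of every design for smooth covariances}\label{s:every}

Now let $\gamma>d$. Given a design $\bbT$, let $\Sigma$ be the Mat\'ern covariance matrix
\[
\Sigma_{ts}=\int e^{-\ii(t-s)^\top\omega}(1+|\omega|^2)^{-\gamma/2}d\omega,\qquad t,s\in\bbT .
\]
For a scalar function $g$, write $[g]=(g(t-s))_{t,s\in\bbT}$. Define
\begin{equation}\label{e:Omega}
\Omega(\bbT)=\sup\Big\{|\F g(\theta)|:\ \nm g\le1,\ \ \big\|\Sigma^{-1/2}[g]\Sigma^{-1/2}\big\|_{\rm F}\le1\Big\}.
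\end{equation}
The supremum is over real continuous $g$, which are also required to be even if $\dim\bbH=1$.

\begin{thm}\label{t:every}
Let $\gamma>d$, and let $\mathcal X$ consist of the Gaussian processes satisfying Assumption C. Then $R(\bbT)\asymp\Omega(\bbT)$ for every design. This order is attained by an estimator $\sum_{t,s}a(t,s)X(t)\otimes X(s)$ with nonrandom scalar weights.
\end{thm}

\begin{proof}[Proof (Outline)]
Up to constants, the Mat\'ern spectrum is the largest one in the class. The second constraint in \eqref{e:Omega} therefore describes perturbations that cannot be detected in the worst noise. The Hahn--Banach theorem turns the value of \eqref{e:Omega} into weights whose bias and standard deviation are both of that order. See Section \ref{p:every}.
\end{proof}

Theorem \ref{t:every} allows clusters, gaps and regions of any shape. It reduces the operator-valued problem to a scalar extremal problem in which positive definiteness no longer appears.

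\section{Related work and discussions}\label{s:related}

\subsection{Relation to the lag-window estimator}

The estimator \eqref{e:est} is a variant of the idealized lag-window estimator of KSH, applied to an interpolated process. Its variance is bounded through their decomposition \eqref{e:cum}. Local polynomial reproduction is a standard device of scattered data approximation \citep{Wen}. Higher-order quadrature for spectral estimation at irregular sites was proposed by \citet{GB}.

The estimator of KSH does not attain all the rates in Theorem \ref{t:random}. Let $\gamma\le d$, and let $C$ be a bump of fixed height and width $\rho<q$, which Lemma \ref{l:basic}(iv) allows. Then $f(\theta)\to0$ as $\rho\to0$. The mean of their estimator, however, is $(2\pi)^{-d}C(0)|T|^{-1}\sum_tv_t^2$, where $v_t$ is the volume of the Voronoi cell of $t$. By the Cauchy--Schwarz inequality its worst-case bias is $\gtrsim|T|/\#\bbT$, which is of order $\delta^d$ under (J) for every $\eta$.

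\subsection{Alias-free sampling}

For scalar processes on the line, \citet{Mas} obtained consistent estimators from random sampling times, using the intensity of the lags. Our weights in Section \ref{s:random} build on this idea. The classical theory averages over the sampling times, whereas Theorem \ref{t:random} takes the worst covariance for the realized sites. The term $(\delta/n)^\gamma$ comes from covariances adapted to those sites.

\citet{SS1} computed the aliasing bias of the smoothed periodogram on a shrinking grid. \citet{SS2} showed that a minimum spacing prevents identifiability, and the term $q^{\gamma\vee d}$ is a quantitative form of their observation. \citet{RS} give risk bounds for fields indexed by $\Z^d$ on general domains, where aliasing does not arise.

\subsection{Sources of the methods, and open questions}

The quantity $\tau$ is a version of the averaged modulus of smoothness of \citet{SP}. The bound $|T|^{-b}$ uses the two-point method, as in \citet{Sam} and KSH. Riesz products, and their averages over random phases, come from the theory of Sidon sets \citep{Rud,Dru}. The duality in Theorem \ref{t:every} is that of optimal recovery \citep{Don}. Lemma \ref{l:moment} is a known type of Efron--Stein moment inequality; compare \citet{BBLM}.

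Theorem \ref{t:random} does not cover the two thresholds $\eta=1/4$ and $\eta=1/2$. For $\gamma\le d$ we have bounds for every design, but not a characterization of the risk. By Corollary \ref{c:disc}, any characterization must be discontinuous in the sites when $\gamma<db$. Finally, our bandwidths depend on $\beta$, and we do not address adaptation.

\bigskip
\begin{center}{\large\sc Supplement}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S.\arabic{section}}

\section{Proofs for Section \ref{s:upper}}\label{p:upper}

The first two lemmas are used throughout. Fix a smooth function $K$ supported in $B(0,1)$ with $\int KP=P(0)$ whenever $\deg P\le m$, and put $K_r=r^{-d}K(\cdot/r)$.

\begin{lemma}\label{l:basic}
Let $g$ be continuous with $\nm g<\infty$.
\begin{itemize}
\item[(i)] If a complex measure $\sigma$ on $B(x,r)$ annihilates the polynomials of degree at most $m$, then $\|\int g\,d\sigma\|\le|\sigma|(\R^d)\osc(g;x,r)$. In particular, $\|g(x)-g*K_r(x)\|\lesssim\osc(g;x,r)$.
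\item[(ii)] $\sup_x\sum_{k\in\Z^d}\sup_{x+Q_k}\|g\|\lesssim\nm g$.
\item[(iii)] $\|\F g(\omega)\|\lesssim(1+|\omega|)^{-\gamma}\nm g$.
\item[(iv)] Let $\psi$ be a fixed Schwartz function and $\psi_\rho=\psi(\cdot/\rho)$ for $0<\rho\le1$. Then $\tau(\psi_\rho;r)\lesssim\rho^d(r/\rho)^{m+1}$ for $r\le\rho$, and $\tau(\psi_\rho;r)\lesssim r^d$ for $r\ge\rho$. Hence $\nm{\psi_\rho}\lesssim\rho^{d-(\gamma\vee d)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Subtract an arbitrary polynomial of degree at most $m$ from $g$.

(ii) For $x\in B(y,1/2)$ we have $\osc(g;y,1/2)\le\osc(g;x,1)$. So (i) with $r=1/2$ gives
\[
\|g(y)\|\lesssim\int_{B(y,1/2)}\big(\|g(x)\|+\osc(g;x,1)\big)dx.
\]
Take suprema over unit cubes and sum.

(iii) Choose $A\ge1$ such that $|\F K(\omega)|\le1/2$ for $|\omega|\ge A$. For such $\omega$ and $r=A/|\omega|$, part (i) gives $\frac12\|\F g(\omega)\|\le\|\F(g-g*K_r)(\omega)\|\lesssim\tau(g;r)$. For $|\omega|<A$, use $\|\F g(\omega)\|\le\int\|g\|$.

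(iv) Taylor's formula gives $\tau(\psi;r)\lesssim r^{m+1}$ for $r\le1$, and the choice $P=0$ gives $\tau(\psi;r)\lesssim r^d$ for $r\ge1$. Now use $\tau(\psi_\rho;r)=\rho^d\tau(\psi;r/\rho)$ and $m+1\ge\gamma$.
\end{proof}

\begin{lemma}\label{l:var}
Let $Y=\sum_{t,s}a(t,s)X(t)\otimes X(s)$ and $A_{kl}=\sum_{t\in Q_k,\,s\in Q_l}|a(t,s)|$. Under Assumptions C and V,
\[
\E\|Y-\E Y\|_\HS^2\lesssim\Big(\max_{k,l}A_{kl}\Big)\sum_{k,l}A_{kl}.
\]
\end{lemma}

\begin{proof}
Denote the left side of \eqref{e:cum} by $\Gamma(t,s,t',s')$. By Lemma \ref{l:basic}(ii) and Assumption V,
\[
\sum_{k,l}\sup_{t\in Q_k,\,s\in Q_l}|\Gamma(t,s,t',s')|\lesssim1
\]
uniformly in $t',s'$. Thus $\sum_{t,s}|a(t,s)\Gamma(t,s,t',s')|\lesssim\max A_{kl}$. Multiply by $|a(t',s')|$ and sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:upper}]
If $w<1$ or $4\lambda\delta_\bbT>1$, the claim follows from $\|f(\theta)\|_\HS\le L$. In the remaining case, consider the measure with masses $u_t(x+h)u_s(x)$ at the points $t-s$ and mass $-1$ at $h$. It is supported in $B(h,4\lambda\delta_\bbT)$ and has bounded total variation. By \eqref{e:repro}, applied in $t$ and then in $s$, it annihilates the polynomials of degree at most $m$. Lemma \ref{l:basic}(i) gives
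\[
\big\|\E[\widetilde X(x+h)\otimes\widetilde X(x)]-C(h)\big\|_{\tr}\lesssim\osc(C;h,4\lambda\delta_\bbT).
\]
Therefore
\[
\|\E\hat f-f(\theta)\|_{\tr}\lesssim\tau(C;4\lambda\delta_\bbT)+\int_{|h|>\Delta}\|C(h)\|_{\tr}dh\lesssim\delta_\bbT^\gamma+\Delta^{-\beta},
\]
and $\Delta^{-\beta}\lesssim w^{-\beta}+|T|^{-b}$. Since $u_t(x)=0$ for $|t-x|>1$, the weights of \eqref{e:est} satisfy $A_{kl}\lesssim1/|T|$. They also satisfy $\sum A_{kl}\lesssim\Delta^d$. By Lemma \ref{l:var}, the variance is $\lesssim\Delta^d/|T|\le|T|^{-2b}$.
\end{proof}

\section{Proofs for Section \ref{s:lower}}\label{p:lower}

Scalar and bivariate processes are embedded in $\bbH$ through $e_1$ and $e_2$.

\begin{lemma}\label{l:two}
Let $C_0,C_1$ be covariances of scalar or bivariate Gaussian processes with $\nm{C_i}\le H$. Let $\Sigma_0,\Sigma_1$ be the covariance matrices of the data. If $\Sigma_0=\Sigma_1$, or if $\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\|_{\rm F}\le1/2$, then
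\[
R(\bbT)\gtrsim H^{-1}\|\F C_1(\theta)-\F C_0(\theta)\|_\HS .
\]
\end{lemma}

\begin{proof}
Multiply both covariances by $L/H$. In the second case, let $x_i$ be the eigenvalues of the matrix in the hypothesis. The Kullback--Leibler divergence is $\frac12\sum(x_i-\log(1+x_i))\le\frac12\sum x_i^2\le1/8$. By Pinsker's inequality, the total variation distance is at most $1/4$ in both cases. So, under one of the two laws, any estimator errs by at least half the distance between the targets with probability at least $3/8$.
\end{proof}

Put $r_0=1/(4+4|\theta|)$. Fix a smooth, even, nonzero $\varphi$ supported in $B(0,r_0)$ with $0\le\varphi\le1$. Let $\psi=\varphi*\varphi$ and $\psi_\rho=\psi(\cdot/\rho)$. Then $\F\psi\ge0$, $0\le\psi\le\psi(0)\le1$, and $\psi$ is supported in $B(0,2r_0)\subset B(0,1/2)$. Since $\cos(\theta^\top x)\ge1/2$ on $B(0,2r_0)$,
\begin{equation}\label{e:psi}
\F\psi_\rho(\theta)\asymp\rho^d,\qquad0<\rho\le1 .
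\end{equation}

\begin{proof}[Proof of Theorem \ref{t:lower}(a)]
\emph{Separation and width.} Suppose that $\rho\le1$, that $B(v,\rho/2)$ contains no lag, and that $|\cos(\theta^\top v)|\ge1/2$. Let
\[
C_0=2\psi_\rho,\qquad C_1=2\psi_\rho+\psi_\rho(\cdot-v)+\psi_\rho(\cdot+v).
\]
Both are covariances, since $\F C_1(\omega)=2(1+\cos(\omega^\top v))\F\psi_\rho(\omega)\ge0$. They agree at every lag, because the set of lags is symmetric. Lemmas \ref{l:basic}(iv) and \ref{l:two} and relation \eqref{e:psi} give
\begin{equation}\label{e:hole}
R(\bbT)\gtrsim(1+|v|)^{-\beta}\rho^{\gamma\vee d}.
\end{equation}
Taking $|v|=\rho=\min\{q/2,r_0\}$ yields $R(\bbT)\gtrsim1\wedge q^{\gamma\vee d}$. For this pair, both $\int(1+|x|^\beta)|C_i(x)|dx$ and $\F C_1(\theta)-\F C_0(\theta)$ are of order $\rho^d$. Multiplying the pair by a small multiple of $\rho^{-d}$ proves part 2 of Remark \ref{r:nosmooth}.

By John's theorem, a convex body contains an ellipsoid whose dilation by $d$ about its center contains the body. The shortest semi-axis of an ellipsoid in $T$ is at most $w$. So there is a unit vector $e$ with $|e^\top h|\le2dw$ for all lags $h$. This is also true when $T$ has empty interior. For any real $x$, one of $|\cos x|$ and $|\cos2x|$ is at least $1/2$. Hence \eqref{e:hole} applies with $\rho=1$ and with $v$ equal to $(2dw+1)e$ or twice this vector. We obtain $R(\bbT)\gtrsim(1+w)^{-\beta}$.

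\emph{Volume.} By the last bound we may assume $w\ge1$. Then $T^+=T+B(0,1)$ lies in a translate of $2T$, so $|T^+|\le2^d|T|$. With $\Delta=1\vee|T|^{1/(2\beta+d)}$ and a small constant $c_0>0$, put
\[
g(x)=c_0\Delta^{-\beta-d}\psi(x/\Delta)\cos(\theta^\top x),\qquad C_0=\psi,\qquad C_1=\psi+\psi*g .
\]
Here $\F g\ge0$ and $\F g(\theta)\gtrsim c_0\Delta^{-\beta}$. Minkowski's inequality gives $\nm{\psi*g}\lesssim\int(1+|x|^\beta)|g(x)|dx\lesssim c_0$.

Define $S:L^2(T^+)\to\R^\bbT$ by $(Su)(t)=\int\varphi(t-x)u(x)dx$, and let $G$ be the operator on $L^2(T^+)$ with kernel $g(x-y)$. Then $\Sigma_0=SS^*$ and $\Sigma_1-\Sigma_0=SGS^*$. The matrix $\Sigma_0$ is invertible because $\F\psi$ is positive on an open set, and $\Sigma_0^{-1/2}S$ has operator norm one. Thus
\[
\|\Sigma_0^{-1/2}(\Sigma_1-\Sigma_0)\Sigma_0^{-1/2}\|_{\rm F}^2\le\|G\|_\HS^2\le|T^+|\int g^2\lesssim c_0^2|T|\Delta^{-2\beta-d}\le c_0^2 .
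\]
For small $c_0$, Lemma \ref{l:two} gives $R(\bbT)\gtrsim\Delta^{-\beta}=1\wedge|T|^{-b}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}(b)]
Let $\chi\ge0$ be a smooth, even, nonzero function of period one with Fourier coefficients $\chi_j\ge0$, which vanishes at all points at distance at least $1/2-2\eta$ from $\Z$. The periodized self-convolution of a narrow bump is such a function. Put $g(x)=e^{-|x|^2}\cos(\theta^\top x)$ and
\[
C_0(x)=g(x)\chi(x_1/\delta),\qquad C_1(x)=C_0(x)+g(x)\chi(x_1/\delta+1/2).
\]
Both are covariances, since $g$ is positive definite and the coefficients $\chi_j$ and $(1+(-1)^j)\chi_j$ are nonnegative. If $h$ is a lag, then $h_1/\delta$ is within $2\eta$ of $\Z$, so $C_1(h)=C_0(h)$.

Taylor's formula and the choice $P=0$ give $\tau(C_i;r)\lesssim1\wedge(r/\delta)^{m+1}\le(r/\delta)^\gamma$ for $r\le1$. Hence $\nm{C_i}\lesssim\delta^{-\gamma}$. Finally,
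\[
\F C_1(\theta)-\F C_0(\theta)=\int e^{-|x|^2}\cos^2(\theta^\top x)\,\chi(x_1/\delta+1/2)\,dx .
\]
This is positive and continuous in $\delta\in(0,1]$. By the Riemann--Lebesgue lemma it has a positive limit as $\delta\to0$. It is therefore bounded away from zero, and Lemma \ref{l:two} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lower}(c)]
\emph{The Riesz product.} Put $a=M^{-\gamma/d}/4$. Let $u$ be uniform on $[0,1)^d$ and let $\zeta_k$, $k\in\Z^d$, be uniform on the unit circle, all independent. The field $Y(t)=\sum_k\zeta_k\varphi(t-k-u)$ satisfies $|Y|\le1$ and $\E[Y(t)\overline{Y(s)}]=\psi(t-s)$. Since $2\sqrt a\le1$,
\[
0\le\Pi(\omega):=\E\prod_{t\in\bbT}\Big(1+2\sqrt a\,{\rm Re}\big(Y(t)e^{\ii t^\top\omega}\big)\Big)=\sum_{\sigma\in\{0,\pm1\}^\bbT}c_\sigma e^{\ii z_\sigma^\top\omega},
\]
where, with $|\sigma|=\sum_t|\sigma_t|$,
\[
z_\sigma=\sum_t\sigma_tt,\qquad c_\sigma=a^{|\sigma|/2}\,\E\Big[\prod_{\sigma_t=1}Y(t)\prod_{\sigma_t=-1}\overline{Y(t)}\Big].
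\]
Average first over the $\zeta_k$. The result is nonnegative. It vanishes unless all sites with $\sigma_t\ne0$ lie in the balls $B(k+u,r_0)$ and each ball contains equally many sites of the two signs. Consequently $c_\sigma=c_{-\sigma}\in[0,a^{|\sigma|/2}]$. Moreover, $c_\sigma\ne0$ implies that $\sum_t\sigma_t=0$ and $z_\sigma\in S_{|\sigma|/2}$, where $S_j$ is the set of sums of $j$ lags of length at most one. Note that $\#S_j\le M^j$ and $S_j\subset B(0,j)$.

\emph{The two covariances.} Since $\bbT$ is generic, the points $z_\sigma$ with $\sum_t\sigma_t=0$ are distinct. Let $\rho\le1$ be smaller than all their mutual distances, and put
\[
C_0=\frac1{\psi(0)}\sum_\sigma c_\sigma\psi_\rho(\cdot-z_\sigma),\qquad C_1=a\psi+\frac{1-a\psi(0)}{\psi(0)}\psi_\rho .
\]
Both are real covariances, the first because $\F C_0=\Pi\,\F\psi_\rho/\psi(0)\ge0$. Both equal one at the origin. A nonzero lag $t-s$ is the point $z_\sigma$ with $\sigma_t=1$, $\sigma_s=-1$ and all other entries zero. Hence
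\[
C_0(t-s)=c_\sigma=a\psi(t-s)=C_1(t-s),
\]
and the data have the same law under both.

\emph{The norms.} Since $\gamma<d$, Lemma \ref{l:basic}(iv) gives $\nm{C_1}\lesssim1$. The bumps in $C_0$ have disjoint supports. For $\rho\le r\le1$, the choice $P=0$ therefore gives
\begin{align*}
\tau(C_0;r)&\le\sum_{j\ge0}a^j\,|S_j+B(0,2r)|\lesssim\sum_{j\ge0}a^j\min\{M^jr^d,(j+2)^d\}\\
&\le\sum_{j\ge0}a^j(M^jr^d)^{\gamma/d}(j+2)^d=r^\gamma\sum_{j\ge0}4^{-j}(j+2)^d .
\end{align*}
For $r\le\rho$, Lemma \ref{l:basic}(iv) gives $\tau(C_0;r)\lesssim3^{\#\bbT}\rho^{d-\gamma}r^\gamma$.

Now let $\rho\to0$ with the design fixed. Then $\int(1+|x|^\beta)|C_0(x)|dx\to0$, so $\nm{C_0}\lesssim1$ for all sufficiently small $\rho$. Also $\F C_1(\theta)-\F C_0(\theta)\to a\F\psi(\theta)$. Lemma \ref{l:two} gives $R(\bbT)\gtrsim a$.
\end{proof}

\section{Proofs for Section \ref{s:random}}\label{p:random}

In this section $\E$ and $\|\cdot\|_p$ refer to the randomness of the design. Constants $c_p$ may also depend on $p$.

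\begin{lemma}\label{l:moment}
Let $G$ and $G^{(1)},G^{(2)},\dots$ be bounded functions of finitely many independent variables $U_1,U_2,\dots$, where $G^{(i)}$ does not depend on $U_i$. For $p\ge2$,
\[
\|G-\E G\|_p\le c_p\Big\|\Big(\sum_i|G-G^{(i)}|^2\Big)^{1/2}\Big\|_p .
\]
\end{lemma}

\begin{proof}
Let $\E_i$ denote conditional expectation given $U_1,\dots,U_i$. The martingale differences of $G$ are $d_i=(\E_i-\E_{i-1})(G-G^{(i)})$. The square function inequality \citep{Bur} gives $\|\sum d_i\|_p\le c_p\|(\sum|d_i|^2)^{1/2}\|_p$. The inequality of \citet[Chapter IV]{Ste} states that
\[
\Big\|\Big(\sum_i|\E[Y_i\mid\mathcal G_i]|^2\Big)^{1/2}\Big\|_p\le c_p\Big\|\Big(\sum_i|Y_i|^2\Big)^{1/2}\Big\|_p
\]
for arbitrary $Y_i$ and increasing $\sigma$-fields $\mathcal G_i$. Apply it to each of the two terms of $d_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:random}]
Put $\epsilon=\delta/n$ and $\Delta=V^{1/(2\beta+d)}$, and let $n$ be large. We will use
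\[
\epsilon^d=\delta^d/N=\delta^{2d}/V,\qquad\Delta^{-\beta}=(\Delta^d/V)^{1/2}=V^{-b}\ge n^{-d},\qquad\epsilon\ge n^{-2}.
\]

\emph{Step 1: lower bounds and reduction.} Under (J) and (J$^*$), $T$ lies between two cubes of side $(1+o(1))n\delta$, and $\delta_\bbT\lesssim\delta$. If $\eta<1/2$, then $q\ge(1-2\eta)\delta$. Each unit cube holds $\mathcal O(\delta^{-d})$ sites, so $M\lesssim N\delta^{-d}=\epsilon^{-d}$. Under (U) we have $|T|\le V$, and the same bound on $M$ holds with probability tending to one, by Chernoff's inequality and \eqref{e:regime}.

Under (U), and under (J) with $\eta>0$, the design is almost surely generic. If $\gamma\ge d$, then $\epsilon^\gamma\le V^{-b}$. All the lower bounds now follow from Theorem \ref{t:lower}.

Theorem \ref{t:upper} gives the upper bound for $\eta<1/4$, and also for $\eta<1/2$ when $\gamma\ge d$. It remains to prove, under (U) and for $1/4<\eta\ne1/2$, that
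\begin{equation}\label{e:goal}
R(\bbT)\lesssim V^{-b}+\delta^d+\epsilon^\gamma,
\end{equation}
where $\delta^d$ is omitted under (U) and for $\eta>1/2$, and $\epsilon^\gamma$ is omitted under (J$^*$).

\medskip
\emph{Step 2: pairs and cells.} Write the sites as $t_i=\delta(k_i+U_i)$ with $k_i\in\{1,\dots,n\}^d$. Under (U), take the cube to be $\delta[1/2,n+1/2)^d$ and $U_i\in[-1/2,1/2)^d$. In that case we condition on the $k_i$ and keep only the first two sites with any given value of $k_i$. The $U_i$ are then independent and uniform.

Let $J=\{j\in\Z^d:|j|_\infty\le\Delta/\delta+1\}$, with $j=0$ omitted under (J) and (J$^*$). Then $\#J\asymp(\Delta/\delta)^d=o(N)$. For each $j\in J$ we select $N'=\lfloor cN\rfloor$ disjoint ordered pairs $(i,i')$ of distinct indices with $k_i-k_{i'}=j$, where $c>0$ is a small constant. We call them the \emph{$j$-pairs}. The selection depends only on the $k_i$.

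Such a selection is possible. For $j\ne0$, the pairs $(k+j,k)$ in $\{1,\dots,n\}^d$ number at least $2^{-d}N$ and form disjoint paths, so at least half of them can be chosen disjoint. This suffices under (J) and (J$^*$). Under (U), count the chosen pairs in which both values are occupied by a site; for $j=0$, count the values occupied at least twice. Each count has mean $\gtrsim N$ and changes by at most one when one site is moved. The bounded differences inequality and a union bound show that all counts exceed $cN$ with probability tending to one.

Let $\mu$ be Lebesgue measure, except under (J$^*$). There we put $\epsilon_*=\delta n^{-\kappa}$ and let $\mu$ be $\epsilon_*^d$ times counting measure on $\epsilon_*\Z^d$. For fixed $j$, the lags $t_i-t_{i'}$ of the $j$-pairs are independent, with a common $\mu$-density $\varrho_j$. It is a product of triangular densities, centered at $\delta j$. The half-width is $(2\eta+o(1))\delta$ under (J) and (J$^*$), and $\delta$ under (U). Given one site of a pair, the conditional density of its lag is $\lesssim\delta^{-d}$.

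Put $D_j=\delta(j+[-1/2,1/2)^d)$. If $\eta>1/2$, enlarge the two boxes with $j=\pm(1,0,\dots,0)$ by the adjacent halves of the central box $\delta[-1/2,1/2)^d$. In each case under consideration the $D_j$ are disjoint and
\[
\varrho_j\asymp\delta^{-d}\quad\text{on }D_j .
\]
This uses $\eta>1/4$ for the original boxes and $\eta>1/2$ for the enlarged ones. Let $D=\bigcup_{j\in J}D_j$.

Cut each side of $D_j$ into $n$ equal parts, and call the resulting boxes \emph{cells}. A cell $E\subset D_j$ has diameter $\lesssim\epsilon$, measure $\mu(E)\asymp\epsilon^d$, and probability $P_E=\int_E\varrho_jd\mu\asymp1/N$.

\medskip
\emph{Step 3: the estimator.} Retain a $j$-pair if its lag lies in a cell of $D_j$ that contains the lag of no other $j$-pair. The retained lags have $\mu$-intensity
\[
\Lambda(h)=N'\varrho_j(h)(1-P_E)^{N'-1}\asymp\epsilon^{-d},\qquad h\in E\subset D_j .
\]
Define
\[
\hat f=\frac1{(2\pi)^d}\sum_{(i,i')\text{ retained}}\frac{e^{\ii(t_i-t_{i'})^\top\theta}}{\Lambda(t_i-t_{i'})}\,X(t_i)\otimes X(t_{i'}).
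\]
Each unit cube holds $\mathcal O(\delta^{-d})$ of the sites in use. In Lemma \ref{l:var} we therefore have $A_{kl}\lesssim\delta^{-2d}\epsilon^d=1/V$ and $\sum A_{kl}\lesssim N\#J\,\epsilon^d\asymp\Delta^d$. So the variance given the design is $\lesssim V^{-2b}$.

Let $\nu$ put mass $1/\Lambda(h)$ at each retained lag $h$, and write $C_\theta(h)=e^{\ii h^\top\theta}C(h)$. Given the design, the mean of $\hat f$ is $(2\pi)^{-d}\int C_\theta\,d\nu$.

\medskip
\emph{Step 4: the linear part of $\nu$.} By construction, $\E\nu=\mu|_D$. Write $\E[\nu\mid U_i]=(1+\ell_i)\mu|_D$. If $i$ belongs to no $j$-pair, then $\ell_i=0$ on $D_j$. Otherwise let $\varrho_j'$ be the density of the lag of that pair given $U_i$, and let $P_E'=\int_E\varrho'_jd\mu\lesssim1/N$. For $h\in E\subset D_j$,
\[
1+\ell_i(h)=\frac{\varrho_j'(h)}{N'\varrho_j(h)}+\frac{(N'-1)(1-P'_E)}{N'(1-P_E)}=1+\mathcal O(1/N).
\]
The $\ell_i$ are independent and centered. Their sum $\ell$ thus satisfies $|\ell|\lesssim1$ and $\E\int_D\ell^2d\mu\lesssim\Delta^d/N=\delta^dV^{-2b}$. By Markov's inequality, with probability tending to one,
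\begin{equation}\label{e:lin}
\int_D\ell^2d\mu\le V^{-2b}.
\end{equation}
Put $\nu^\circ=\nu-(1+\ell)\mu|_D$. Every cell $E$ holds at most one retained lag, so
\begin{equation}\label{e:cell}
|\nu^\circ|(E)\lesssim\epsilon^d .
\end{equation}

\emph{Step 5: the Fourier transform of $\nu^\circ$.} We claim that, for every $\omega$ and $p\ge2$,
\begin{equation}\label{e:mom}
\|\F\nu^\circ(\omega)\|_p\le c_pN^{1/(2p)}\delta^dV^{-b}.
\end{equation}
Let $F=\F\nu(\omega)$. Let $F^i$ be the same quantity computed after deleting all pairs that contain $i$, with the retention rule reapplied and $\Lambda$ unchanged. Define $F^{il}$ likewise, deleting the pairs that contain $i$ or $l$. Then $F^i$ does not depend on $U_i$, and $F^{il}$ depends on neither $U_i$ nor $U_l$. Put $G_i=F-F^i$ and $H_i=G_i-\E[G_i\mid U_i]$. Since
\[
\F\nu^\circ(\omega)=F-\E F-\sum_i\big(\E[F\mid U_i]-\E F\big),
\]
the variable $\F\nu^\circ(\omega)$ is centered, and $\F\nu^\circ(\omega)-H_i$ does not depend on $U_i$. Lemma \ref{l:moment} and Minkowski's inequality give
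\begin{equation}\label{e:first}
\|\F\nu^\circ(\omega)\|_p^2\le c_p\sum_i\|H_i\|_p^2 .
\end{equation}

For $l\ne i$, let $\xi_{il}$ be the number of $j\in J$ such that $i$ and $l$ belong to $j$-pairs, possibly the same one, whose lags lie in a common cell of $D_j$. Only these common cells contribute to the second difference $F-F^i-F^l+F^{il}$. Hence
\[
|G_i-(F^l-F^{il})|\lesssim\epsilon^d\xi_{il}.
\]
Apply Lemma \ref{l:moment} to $G_i$ conditionally on $U_i$, and then use the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{e:second}
\|H_i\|_p^2\le c_p\epsilon^{2d}\Big\|\sum_{l\ne i}\xi_{il}^2\Big\|_{p/2}\le c_p\epsilon^{2d}\Big\|\sum_{l\ne i}\xi_{il}\Big\|_p\Big\|\max_{l\ne i}\xi_{il}\Big\|_p .
\end{equation}
To bound the two norms, we use the fact that a sum of independent indicators with bounded mean has bounded moments of every order.

Given the lag of the $j$-pair containing $i$, the number of other $j$-pairs with lag in the same cell is binomial with bounded mean. Summing over $j$ gives $\|\sum_l\xi_{il}\|_p\le c_p\#J$.

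Next fix $l$ and condition on $U_i$ and $U_l$. The indices $i$ and $l$ form a $j$-pair for at most two values of $j$, namely $\pm(k_i-k_l)$. For every other $j$, the event counted in $\xi_{il}$ has conditional probability $\mathcal O(1/N)$ and depends only on the two partners of $i$ and $l$. A given index is a partner of $i$ or $l$ for at most four values of $j$. So each event shares a variable with at most six others, and the events can be split into seven families, each consisting of independent events. Their probabilities sum to $\mathcal O(\#J/N)=\mathcal O(1)$. It follows that $\|\xi_{il}\|_p\le c_p$, and hence $\|\max_l\xi_{il}\|_p\le c_pN^{1/p}$.

Substituting into \eqref{e:first} and \eqref{e:second}, we find
\[
\|\F\nu^\circ(\omega)\|_p^2\le c_pN^{1/p}\epsilon^{2d}N\#J\le c_pN^{1/p}\epsilon^d\Delta^d=c_pN^{1/p}\delta^{2d}V^{-2b},
\]
which is \eqref{e:mom}.

By \eqref{e:mom} and \eqref{e:regime}, the probability that $|\F\nu^\circ(\omega)|>V^{-b}$ is at most $c_pN^{1/2}n^{-\alpha dp}$ for every $p$. By \eqref{e:cell}, $\F\nu^\circ$ is $\mathcal O(n^d)$ and has Lipschitz constant $\mathcal O(n^{d+1})$. Take a union bound over a net of polynomial size, with $p$ large. For any fixed $A$ we obtain, with probability tending to one,
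\begin{equation}\label{e:sup}
\sup_{|\omega|\le n^A}|\F\nu^\circ(\omega)|\le2V^{-b}.
\end{equation}
We use $A=2d+\kappa+2$, reading $\kappa=0$ under (J) and (U).

\medskip
\emph{Step 6: the bias.} Fix a design that satisfies \eqref{e:lin} and \eqref{e:sup}. Neither condition involves $C$. For any $C$ satisfying Assumption C, the bias is $(2\pi)^{-d}(I_1+I_2+I_3)$, where
\[
I_1=\int_DC_\theta\,d\mu-\int_{\R^d}C_\theta(h)dh,\qquad I_2=\int_DC_\theta\,\ell\,d\mu,\qquad I_3=\int C_\theta\,d\nu^\circ .
\]
Lemma \ref{l:basic}(ii) shows that $C$ is bounded and that $\int\|C\|_{\tr}^2d\mu\lesssim1$. Thus $\|I_2\|_{\tr}\lesssim V^{-b}$ by \eqref{e:lin} and the Cauchy--Schwarz inequality.

Consider (J) and (U). The set $D$ contains $B(0,\Delta)$, except for a subset of $[-\delta,\delta]^d$ when $\eta<1/2$. So $\|I_1\|_{\tr}\lesssim\Delta^{-\beta}$, with an additional $\delta^d$ when $\eta<1/2$. In $I_3$, split $C$ into $C-C*K_\epsilon$ and $C*K_\epsilon$. By Lemma \ref{l:basic}(i) and \eqref{e:cell}, the first part contributes at most a constant times
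\[
\sum_E\epsilon^d\sup_{h\in E}\osc(C;h,\epsilon)\lesssim\tau\big(C;(1+2\sqrt d)\epsilon\big)\lesssim\epsilon^\gamma .
\]
By \eqref{e:bochner}, the second part contributes
\[
\int\F K(\epsilon\omega)\,\F\nu^\circ(\theta-\omega)\,f(\omega)\,d\omega .
\]
For $|\theta-\omega|\le n^A$, the scalar factor is $\lesssim V^{-b}$ by \eqref{e:sup}. For other $\omega$ it is $\lesssim(\epsilon|\omega|)^{-1}n^d\lesssim n^{d+2-A}\le V^{-b}$. Since $\int\|f\|_{\tr}=\tr C(0)\lesssim1$, we get $\|I_3\|_{\tr}\lesssim\epsilon^\gamma+V^{-b}$.

Under (J$^*$), the function $\F\nu^\circ$ has period $2\pi/\epsilon_*\le2\pi n^{\kappa+1}$ in each coordinate. The bound \eqref{e:sup} therefore holds on all of $\R^d$. By \eqref{e:bochner}, $I_3=\int\F\nu^\circ(\theta-\omega)f(\omega)d\omega$, so $\|I_3\|_{\tr}\lesssim V^{-b}$.

To bound $I_1$ under (J$^*$), put $r=\sqrt{\epsilon_*}$. The gradient of $C*K_r$ at $x$ has norm $\lesssim r^{-1}\sup_{B(x,r)}\|C\|_{\tr}$. Together with Lemma \ref{l:basic}(i), this gives
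\[
\|C_\theta(y)-C_\theta(x)\|_{\tr}\lesssim\osc(C;x,2r)+r\sup_{B(x,1)}\|C\|_{\tr},\qquad|y-x|\le\sqrt d\,\epsilon_* .
\]
Let $D'$ be the union of the cubes $h+[0,\epsilon_*)^d$ over $h\in D\cap\epsilon_*\Z^d$. Integrating the last inequality gives
\[
\Big\|\int_DC_\theta\,d\mu-\int_{D'}C_\theta(x)dx\Big\|_{\tr}\lesssim r^{\gamma\wedge1}\le n^{-d},
\]
by the choice of $\kappa$. The set $D'$ covers $B(0,\Delta)$ with the same exception as $D$, so $I_1$ obeys the same bound as before. With the variance bound of Step 3, this proves \eqref{e:goal}.
\end{proof}

\section{Proofs for Section \ref{s:every}}\label{p:every}

\begin{proof}[Proof of Theorem \ref{t:every}]
Let $C_*(x)=\sum_{j\ge0}2^{-j(\gamma-d)}\exp(-4^j|x|^2)$. Then
\[
\F C_*(\omega)=\pi^{d/2}\sum_{j\ge0}2^{-j\gamma}\exp(-|\omega|^2/4^{j+1})\asymp(1+|\omega|)^{-\gamma}.
\]
Since $d<\gamma<m+1$, Lemma \ref{l:basic}(iv) gives, for $r\le1$,
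\[
\tau(C_*;r)\lesssim\sum_{2^{-j}\ge r}2^{-j\gamma}(2^jr)^{m+1}+\sum_{2^{-j}<r}2^{-j(\gamma-d)}r^d\lesssim r^\gamma .
\]
Thus $\nm{C_*}<\infty$. Each of the positive definite matrices $\Sigma$ and $[C_*]$ is at most a constant multiple of the other. Replacing $\Sigma$ by $[C_*]$ therefore changes $\Omega=\Omega(\bbT)$ by a bounded factor, and we assume $\Sigma=[C_*]$ from now on.

\emph{Lower bound.} Let $g$ satisfy the constraints in \eqref{e:Omega}. By Lemma \ref{l:basic}(iii), there is a constant $0<c_0\le1/4$ with $c_0|\F g|\le\F C_*$. If $\dim\bbH=1$, take $C_0=C_*$ and $C_1=C_*+c_0g$. Otherwise take
\[
C_0(h)=\begin{pmatrix}C_*(h)&0\\0&C_*(h)\end{pmatrix},\qquad
C_1(h)=\begin{pmatrix}C_*(h)&c_0g(h)\\c_0g(-h)&C_*(h)\end{pmatrix}.
\]
These functions are real and have positive semidefinite, integrable Fourier transforms, so they are covariances. Their norms are bounded, and the Frobenius norm in Lemma \ref{l:two} is at most $\sqrt2c_0\le1/2$. Hence $R(\bbT)\gtrsim|\F g(\theta)|$, and so $R(\bbT)\gtrsim\Omega$.

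\emph{Upper bound.} Splitting into real and imaginary parts gives, for complex $g$ (even, if $\dim\bbH=1$),
\[
|\F g(\theta)|\le2\Omega\max\big\{\nm g,\ \|\Sigma^{-1/2}[g]\Sigma^{-1/2}\|_{\rm F}\big\}.
\]
Regard $\F g(\theta)$ as a linear functional of the pair $(g,\Sigma^{-1/2}[g]\Sigma^{-1/2})$. Extend it, by the Hahn--Banach theorem, to the product of the function space and the matrix space with the maximum norm. The restriction to the second factor is represented by a matrix $B$ with $\|B\|_{\rm F}\le2\Omega$. With $A=\Sigma^{-1/2}B\Sigma^{-1/2}$, the bound on the restriction to the first factor reads
\begin{equation}\label{e:HB}
\Big|\F g(\theta)-\sum_{t,s}A_{ts}\,g(t-s)\Big|\le2\Omega\nm g .
\end{equation}

Let $\hat f=(2\pi)^{-d}\sum_{t,s}A_{ts}X(t)\otimes X(s)$. For an operator $W$ of norm at most one, the function $g(h)=\tr(WC(h))$ satisfies $\nm g\le L$. Applying \eqref{e:HB} and taking the supremum over $W$ gives $\|\E\hat f-f(\theta)\|_{\tr}\lesssim\Omega$.

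For the variance, let $x_i=(\langle X(t),e_i\rangle)_{t\in\bbT}$ have covariance matrix $S_i$. The $(i,j)$ entry of $(2\pi)^d\hat f$ is $x_i^\top Ax_j$. Write $x_i=Pz$ and $x_j=Qz$ with a standard Gaussian vector $z$. The variance of this entry is at most $2\|P^\top AQ\|_{\rm F}^2=2\tr(A^*S_iAS_j)$. Summing over $i$ and $j$, with $S=\sum_iS_i=[\tr C]$, we obtain
\[
\E\|\hat f-\E\hat f\|_\HS^2\le2\|S^{1/2}AS^{1/2}\|_{\rm F}^2 .
\]
Lemma \ref{l:basic}(iii) gives $\tr f\lesssim\F C_*$, so $S$ is at most a constant multiple of $\Sigma$. The variance is therefore $\lesssim\|\Sigma^{1/2}A\Sigma^{1/2}\|_{\rm F}^2=\|B\|_{\rm F}^2\le4\Omega^2$.
\end{proof}

\end{document}
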